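\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\conj}{conj}

\title{Separating semigroup of genus 4 curves via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The separating semigroup of a real algebraic curve records the degrees, on the
components of the real locus, of the real rational functions that are non-real
at all non-real points. Orevkov determined it for every curve of genus 4.

We give a shorter proof of his theorem. The real fibers of such functions are
the supports of positive linear relations between points of the canonical curve.
We lengthen these relations by the implicit function theorem and shorten them by
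elementary convexity. The rigid isotopy classification of curves on quadrics is
not needed, and no complex orientation has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a \emph{real curve} of genus $g\ge2$, that is, a smooth irreducible
complex projective curve with an antiholomorphic involution $\conj$. Let
$c_1,\dots,c_r$ be the components of the fixed point set $\R C$. We assume
throughout that $C$ is \emph{separating}, which means that $C\setminus\R C$ falls
into two halves. The orientation of $\R C$ as the boundary of a half is a
\emph{complex orientation}. Classically, $r\le g+1$ and $r\equiv g+1\pmod 2$;
when $r=g+1$, one speaks of an \emph{$M$-curve}.

A real morphism $f:C\to\PP^1$ is \emph{separating} if $f^{-1}(\RP^1)=\R C$. It is
then unramified along $\R C$, and each $c_i$ covers $\RP^1$ with some degree
$d_i\ge1$. The vectors $(d_1,\dots,d_r)$ obtained in this way form the
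\emph{separating semigroup} $\Sep(C)$ of Kummer and Shaw \cite{KS}. We write
\[
  \N=\{1,2,\dots\},\qquad \N_0=\{0,1,2,\dots\}.
\]
The semigroup is known for $M$-curves \cite{KS}, for hyperelliptic curves and
curves of genus 3 \cite{O19}, for curves of genus 4 \cite{O25}, and for plane
quintics \cite{MaO}. Our purpose is to simplify the proof in genus 4.

Let $C$ be non-hyperelliptic of genus 4. We identify it with its canonical
image, the complete intersection of a real irreducible quadric $X\subset\PP^3$
and a cubic. The quadric is an ellipsoid, a quadratic cone, or a hyperboloid.
Accordingly, the smooth part $Y$ of $\R X$, which contains $\R C$, is a sphere,
an open cylinder, or a torus. A component of $\R C$ is an \emph{oval} if it bounds
a disk in $Y$. Let $l$ be the number of ovals.

\begin{theorem}[{Orevkov \cite[Theorem 1]{O25}}]\label{main}
For a non-hyperelliptic separating curve $C$ of genus $4$, the triple $(X,r,l)$
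occurs in Table~\ref{tab}, and $\Sep(C)$ is given by the corresponding row. Here
$c_2$ is the component named in the last column, the middle component being the
one that separates the other two in $Y$. Apart from this, the numbering is
arbitrary.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$X$ & $r$ & $l$ & $\Sep(C)$ & $c_2$\\
\hline
ellipsoid & 3 & 3 & $(1,2,1)+\N_0^3$ & middle\\
          & 5 & 5 & $\N^5$ & \\
\hline
quadratic cone & 3 & 0 & $\{(1,1,1)\}\cup\big((1,2,1)+\N_0^3\big)$ & middle\\
          & 3 & 2 & $(1,2,1)+\N_0^3$ & non-oval\\
          & 5 & 4 & $\N^5$ & \\
\hline
hyperboloid & 1 & 0 & $3+\N_0$ & \\
          & 3 & 0 & $\N^3$ & \\
          & 3 & 2 & $(1,2,1)+\N_0^3$ & non-oval\\
          & 5 & 4 & $\N^5$ & \\
\hline
\end{tabular}
\medskip
\caption{The semigroups in genus 4.}\label{tab}
\end{table}

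The proof in \cite{O25} starts from the rigid isotopy classification of Degtyarev
and Zvonilov \cite{DZ}, adapted to include cones. Complex orientations and
auxiliary plane sections are found on six model curves and carried along
isotopies, and separating divisors of degree 5 are built from explicit
configurations. Mikhalkin and Orevkov \cite{MiO} have since proved that
$d+\N_0^r\subset\Sep(C)$ if $d$ comes from a complete pencil of degree $g$. This
can replace the constructions in degree 5, but it neither produces the elements
of degrees 3 and 4 nor excludes any vector.

We use no classification and no model curves. Two short lemmas, valid in every
genus, add points to a fiber of a separating morphism (Lemma~\ref{up}) and remove
points from it (Lemma~\ref{down}). What is left is settled by one convexity
argument on the sphere and the cylinder (Lemma~\ref{convex}) and one continuity
argument on a fixed curve (Lemma~\ref{notriple}). The list of triples $(X,r,l)$,
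the existence of the middle component, and the case of $M$-curves come out along
the way. We rely only on textbook facts about compact Riemann surfaces and
canonical curves; the research papers are cited for credit.

The lemmas are proved in \S\ref{lemmas} and Theorem~\ref{main} in \S\ref{proof}.
In \S\ref{hyper} we treat hyperelliptic curves, so that all of genus 4 is covered.

\section{Main lemmas}\label{lemmas}

In the first three lemmas the genus is arbitrary. Fix a complex orientation and
a smooth positive tangent vector field $\xi$ on $\R C$. Let $V\cong\R^g$ be the
dual of the space of real holomorphic 1-forms on $C$, and define
\[
  v:\R C\to V,\qquad v(p)(\omega)=\omega(\xi_p).
\]
The projectivization of $v$ is the canonical map. By a \emph{positive relation}
on a non-empty set $P=\{p_1,\dots,p_n\}$ of $n$ real points we mean an equality
\begin{equation}\label{rel}
  a_1v(p_1)+\dots+a_nv(p_n)=0,\qquad a_1,\dots,a_n>0.
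\end{equation}
We call $P$ \emph{separating} if it is a fiber of a separating morphism. We also
regard $P$ as a divisor, and put $d(P)=(\#(P\cap c_1),\dots,\#(P\cap c_r))$. Thus
$\Sep(C)$ consists of the vectors $d(P)$ with $P$ separating. Note that a
separating set meets every $c_i$.

The following criterion is \cite[Lemma 3.2]{O19}, in the general form given by
Magin \cite[Lemma~1]{Ma}. We include a direct proof.

\begin{lemma}\label{crit}
A set $P$ is separating if and only if it carries a positive relation.
\end{lemma}

\begin{proof}
Let $z_j$ be a real local coordinate centered at $p_j$ with $dz_j(\xi_{p_j})=1$,
and let $a_j\in\R$. By the Mittag-Leffler theorem \cite[Theorem 18.2]{F}, a
meromorphic function $f$ with principal parts $-a_j/z_j$ and no other poles
exists if and only if $\sum_j\operatorname{Res}_{p_j}(a_j\omega/z_j)=0$ for all
holomorphic forms $\omega$, that is, if and only if $\sum a_jv(p_j)=0$. Averaging
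$f$ with $\overline{f\circ\conj}$ makes it real.

If $P$ is separating, it is the set of poles of a separating function. These
poles are simple, and after a change of sign the function increases in the
direction of $\xi$. So all $a_j$ are positive. Conversely, let all $a_j$ be
positive. Then $f$ runs from $-\infty$ to $+\infty$ on each of the $n$ arcs of
$\R C$ that lead from a point of $P$ to the next one. Hence it takes every real
value at $n=\deg f$ real points, and so nowhere else.
\end{proof}

The conclusion of the next lemma was known for non-special $P$
\cite[Proposition 3.2]{KS}, and for $\#P=g$, $h^0(P)=2$ \cite{MiO}.

\begin{lemma}\label{up}
Let $P$ be a separating set such that no non-zero holomorphic form has a multiple
zero at every point of $P$. (This is automatic if $\#P\ge g$, since a form has
$2g-2$ zeros.) Then $d(P)+\N_0^r\subset\Sep(C)$.
\end{lemma}

\begin{proof}
View the left-hand side of \eqref{rel} as a map $\R^n\times(\R C)^n\to V$. The
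image of its differential at the given relation is spanned by the vectors
$v(p_j)$ and the derivatives $v'(p_j)$. A form annihilated by all of them has
multiple zeros on $P$, so the map is a submersion at this point. Hence, for any
finite $Q\subset\R C\setminus P$ and small $\varepsilon>0$, a small change of the
$a_j$ and $p_j$ makes the sum equal to $-\varepsilon\sum_{q\in Q}v(q)$. This is a
positive relation, and it realizes $d(P)+d(Q)$.
\end{proof}

In the opposite direction we use Carath\'eodory's reduction, as in
\cite[Theorem 1]{Ma}, followed by the idea of Fenchel and Bunt that connectedness
saves one more point (see \cite{HR}). The first assertion below is Ahlfors'
theorem \cite{A}. Gabard \cite{G} proved that there is always a separating set of
at most $(g+r+1)/2$ points, but we shall not need this. Vectors are compared
coordinatewise.

\begin{lemma}\label{down}
Separating sets exist. For each $d\in\Sep(C)$ there is a separating set $P$ with
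$d(P)\le d$ and $\#P\le\max(g,r)$.
\end{lemma}

\begin{proof}
By Stokes' theorem on a half of $C$, we have $\int_{\R C}\omega=0$ for all
holomorphic $\omega$. So $v$ has mean value zero, and $0$ lies in the convex hull
of the compact set $v(\R C)$. This gives a positive relation.

Now choose a relation \eqref{rel} with $d(P)\le d$ and with $n$ minimal. Any
relation $\sum b_jv(p_j)=0$ is proportional to it: otherwise the non-zero numbers
among the $b_j-\mu a_j$, where $\mu=\min_j b_j/a_j$, would give a shorter positive
relation. Hence $n\le g+1$.

Suppose that $n=g+1>r$. Then two of the points, say $p_1$ and $p_2$, lie on the
same component, and $v(p_2),\dots,v(p_n)$ is a basis of $V$. The coordinates of
$-v(p)$ in this basis are all positive for $p=p_1$, and one is negative for
$p=p_2$. Move $p$ from $p_1$ towards $p_2$ and stop as soon as a coordinate
vanishes. We obtain a positive relation on $p$ and a proper subset of
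$\{p_2,\dots,p_n\}$, contrary to the minimality of $n$.
\end{proof}

From here to the end of \S\ref{proof}, $C$ is as in Theorem~\ref{main}. A line
contained in $X$ cuts a divisor of degree 3 on $C$, and any other line has at
most two points on $C$. Distinct points of $\R C$ give non-proportional vectors
$v(p)$, so Lemma~\ref{crit} shows that
\begin{equation}\label{three}
  \text{a separating set has at least 3 points, and a separating triple lies on
  a line of $X$.}
\end{equation}
Also, a real plane meets each $c_i$ an even number of times, counted with
multiplicity, because the intersections are the zeros of a function $\omega(\xi)$
on a circle.

If $X$ is an ellipsoid or a cone, choose coordinates on $V$ in which its equation
is $x_1^2+x_2^2+x_3^2=x_0^2$ or $x_1^2+x_2^2=x_0^2$. Then $Y$ is a round sphere or
a round cylinder in the affine chart $\R^3=\{x_0=1\}$. By a \emph{barycenter} of
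a non-empty finite subset of $\R^3$ we mean a convex combination of its points
with all weights positive. Part (b) below is an affine form of the obstructions
in \cite[\S\S3.1--3.2]{O25}.

\begin{lemma}\label{convex}
Let $X$ be an ellipsoid or a cone, and let $r\ne5$. Then $r=3$, and one component
$c$ of $\R C$ has the following properties.
\begin{itemize}
\item[(a)] A set $P$ is separating if and only if $P\cap c$ and $P\setminus c$
have a common barycenter.
\item[(b)] If a separating set $P$ has only one point on $c$, then $X$ is a cone
and $d(P)=(1,1,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
After multiplying $\xi$ by a positive function we have $v(p)=\pm(1,p)$, where
$p\in\R^3$ and the sign is constant on each component. Both signs occur, since a
positive relation exists. Hence $r\ne1$, so $r=3$. Let $c$ be the component whose
sign differs from that of the other two. Then (a) is a restatement of
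Lemma~\ref{crit}.

In (b), the point $p\in P\cap c$ is a barycenter of $P\setminus c$. Since $Y$ lies
on one side of its tangent plane at $p$, this plane contains $P$. But it meets $Y$
only at $p$ if $Y$ is a sphere, and along a line if $Y$ is a cylinder. So $X$ is
a cone and $\#P\le3$.
\end{proof}

If $X$ is a cone or a hyperboloid, then $\R X$ is covered by real lines, and each
ruling of $X$ defines a real morphism $C\to\PP^1$ of degree 3. We need a standard
intersection count (cf.\ \cite[Lemma~2.4]{O25}).

\begin{lemma}\label{lines}
Let $X$ be a cone or a hyperboloid. Then every real line of $X$ meets every
non-oval, and $(r,l)$ is one of $(1,0)$, $(3,0)$, $(3,2)$, $(5,4)$. In the case
$(3,0)$, every real line of $X$ cuts a separating triple on $C$. In the case
$(3,2)$, there is no separating triple.
\end{lemma}

\begin{proof}
Counted with multiplicity, a real line $L\subset X$ meets $\R C$ once or three
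times, and it meets each oval an even number of times. The non-ovals are disjoint
non-contractible circles on a cylinder or a torus, so they are homologous to each
other modulo 2. Hence $L$ meets each of them an odd number of times, and there
are one or three of them.

If there are three, then $L\cap C$ consists of one point of each, for every $L$.
So there are no ovals, and the rulings define separating morphisms. If there is
one, then $l=r-1$. In the case $(3,2)$ no $L$ meets both ovals, so \eqref{three}
rules out a separating triple.
\end{proof}

The last lemma concerns the pencils $|K_C-E|$ with $\deg E=2$. For $r=3$ such
pencils were studied by Coppens \cite{C}, and they give the elements of degree 4
in \cite{O25}.

\begin{lemma}\label{notriple}
Let $X$ be a cone or a hyperboloid, and let $r\ne5$. If $C$ has no separating
triple, then $(r,l)=(3,2)$ and $\Sep(C)=(1,2,1)+\N_0^3$, where $c_2$ is the
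non-oval.
\end{lemma}

\begin{proof}
By \eqref{three} and Lemmas \ref{up} and \ref{down}, separating sets $P$ of four
points exist, and $\Sep(C)$ is the union of the corresponding sets $d(P)+\N_0^r$.
Fix such a $P$. By \eqref{rel} it lies in a real plane. This plane cuts on $C$ a
divisor $P+E$, where $E$ is effective, real (that is, $\conj$-invariant), and of
degree 2.

\smallskip
\emph{Step 1: $E$ cannot be deformed, through real effective divisors, into a
part of the divisor cut by a line of $X$.}
Let $E_t$, $t\in[0,1]$, be a deformation with $E_0=E$. The secant or tangent line
spanned by $E_t$ is real and varies continuously. So we can move our plane
continuously through real planes containing this line. They cut divisors
$P_t+E_t$ with $P_0=P$. Let $T$ be the set of those $t$ for which $P_t$ is a
separating set of four points.

The set $T$ is open. Indeed, simple real points of $P_t$ stay simple and real
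under a small change of $t$. The four points are coplanar and not collinear, so
their vectors satisfy a unique relation up to a factor. This relation varies
continuously and thus stays positive.

The set $T$ is closed. Indeed, normalize the relations by $\sum a_j=1$ and pass
to the limit along a subsequence. If two points merged or a coefficient vanished,
we would get a separating set of at most three points.

Hence $1\in T$, and $|K_C-E_1|=|P_1|$ has no base point. But if a line of $X$ cut
the divisor $E_1+b$, then every plane through $E_1$ would contain this line, and
$b$ would be a base point.

\smallskip
\emph{Step 2: the points of $E$ lie on two different ovals.}
A ruling of $X$ does not define a separating morphism, so some real line of $X$
contains a pair of non-real points $q,\conj(q)$ of $C$. The divisors
$z+\conj(z)$, $z\in C$, form a connected family, so by Step 1 none of them is a
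deformation of $E$. This family contains all non-real pairs and all doubled real
points. Therefore $E=e+e'$, where $e$ and $e'$ are real and lie on different
components. If one of them, say $e'$, were on a non-oval, then by
Lemma~\ref{lines} we could slide it onto a real line of $X$ through $e$, again
contrary to Step 1.

\smallskip
Thus $l\ge2$, so $(r,l)=(3,2)$. Since $P+E$ has even degree on each component,
$P$ has odd degree on both ovals and even degree on $c_2$. As $P$ has four points
and meets every component, $d(P)=(1,2,1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

If $r=5$, Lemma~\ref{down} gives $(1,1,1,1,1)\in\Sep(C)$, and Lemma~\ref{up} gives
$\Sep(C)=\N^5$. Here $l=5$ on the ellipsoid, and $l=4$ on the other quadrics by
Lemma~\ref{lines}. From now on $r\ne5$.

\subsection{Proof for ellipsoids}
By Lemma~\ref{convex} we have $r=l=3$, and every separating set has at least two
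points on the component $c$. Put $c_2=c$. Then $\Sep(C)\subset(1,2,1)+\N_0^3$. By
Lemma~\ref{down} there is a separating set $P$ of at most four points, so
$d(P)=(1,2,1)$. Lemma~\ref{up} gives the opposite inclusion.

It remains to see that $c$ is the middle component. Write $P=\{p_1,q,q',p_3\}$
with $p_i\in c_i$ and $q,q'\in c$. By Lemma~\ref{convex}(a) the chords $p_1p_3$ and
$qq'$ cross. Their plane therefore cuts $Y$ in a circle on which $q,q'$ separate
$p_1$ from $p_3$. This plane meets each component at least twice and $\deg C=6$,
so it meets $c$ only at $q$ and $q'$, transversally. Thus an arc of the circle
joins $c_1$ to $c_3$ and crosses $c$ exactly once.

\subsection{Proof for quadratic cones}
By Lemmas \ref{convex} and \ref{lines}, $r=3$ and $l\in\{0,2\}$. If $l=2$, there is
no separating triple, and Lemma~\ref{notriple} applies.

Let $l=0$. Every generator of the cylinder $Y$ cuts a separating triple, so
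$(1,1,1)\in\Sep(C)$. By Lemma~\ref{convex}(a), the point of such a triple on $c$
lies between the other two. Hence $c$ is the middle component $c_2$. By
Lemma~\ref{convex}(b), all other elements of $\Sep(C)$ lie in $(1,2,1)+\N_0^3$.

Choose $p_1\in c_1$ and $p_3\in c_3$ on different generators, and an ellipse on $Y$
through them. Each of its two arcs from $p_1$ to $p_3$ meets $c_2$, say at $q$ and
$q'$ respectively. The chords $p_1p_3$ and $qq'$ cross, so $\{p_1,q,q',p_3\}$ is
separating. Lemma~\ref{up} now gives $(1,2,1)+\N_0^3\subset\Sep(C)$.

\subsection{Proof for hyperboloids}
By Lemma~\ref{lines}, $(r,l)$ is $(3,2)$, $(3,0)$, or $(1,0)$. In the first case
there is no separating triple, and Lemma~\ref{notriple} applies.

In the other two cases the same lemma shows that a separating triple $P$ exists.
It is cut by a line $A\subset X$. A plane through $P$ meets $X$ in $A$ and a line
$B$ of the other ruling. Since $B$ has only one point in common with $A$, this
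plane does not cut the divisor $2P$ on $C$. So Lemma~\ref{up} applies, and
$\Sep(C)$ contains $\N^3$ if $r=3$ and $3+\N_0$ if $r=1$. The opposite inclusion
is trivial for $r=3$ and follows from \eqref{three} for $r=1$.
Theorem~\ref{main} is proved. \qed

\section{Hyperelliptic curves}\label{hyper}

Lemma~\ref{up} also makes the existence part of the hyperelliptic case immediate.
For the restrictions we count sign changes, as in \cite{O19}.

\begin{theorem}[{Orevkov \cite{O19}, see also \cite[\S4]{O25}}]
Let $C$ be a separating hyperelliptic curve of genus $g\ge2$ which is not an
$M$-curve, and let $m=\lceil g/2\rceil$. Then
\[
  \Sep(C)=
  \begin{cases}
    \{(k,k)\mid k\in\N\}\cup\big((m,m)+\N_0^2\big) & \text{for odd $g$,}\\
    2\N\cup(g+\N_0) & \text{for even $g$.}
  \end{cases}
\]
\end{theorem}

\begin{proof}
We use the standard model $y^2=F(x)$, with $\deg F=2g+2$ and $F>0$ on $\R$. For
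even $g$ the real locus is connected; for odd $g$ it has two components,
distinguished by the sign of $y$. The function $x$ is separating. By
Lemma~\ref{crit}, a union of $k$ of its real fibers is a separating set, and it
realizes $(k,k)$ or $2k$. For $k=m$ this set has at least $g$ points, so
Lemma~\ref{up} yields the other listed elements.

Conversely, given a separating morphism, choose a real fiber $P=\{(x_j,y_j)\}$
that avoids $x=\infty$. The holomorphic forms are $h(x)\,dx/y$ with $\deg h<g$,
and $dx$ defines a complex orientation. So there are $a_j>0$ such that, for all
these $h$,
\[
  \sum_{s\in\R} w(s)h(s)=0,\qquad\text{where}\quad
  w(s)=\sum_{j:\,x_j=s}a_j/y_j .
\]
If $w\equiv0$, then $P$ is a union of fibers of $x$. Otherwise the sequence of
non-zero values of $w$ changes sign at least $g$ times, for if it did not, some
$h$ would have the sign of $w$ wherever $w\ne0$. Then $P$ contains $g+1$ points at
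which the signs of $y$ alternate. Hence $\#P>g$, and each sign occurs at least
$m$ times.
\end{proof}

\end{document}
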